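\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand\Out{\mathsf{Out}}
\newcommand\Aut{\mathsf{Aut}}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\IAThree{\mathrm{IA}_n(\Z/3)}
\newcommand\FS{\mathcal{FS}}
\newcommand\F{\mathcal F}
\newcommand\G{\mathcal G}
\newcommand\X{\mathcal X}
\newcommand\E{\mathcal E}
\newcommand\ult[1]{{}^{*}#1}
\newcommand\below{{\downarrow}}
\DeclareMathOperator\Ax{Axis}

\title{Finiteness of irreducible representations\\ of Kazhdan groups in $\Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
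We prove that a group with Kazhdan's property (T) has, up to conjugacy, only finitely many homomorphisms to $\Out(F_n)$ whose image contains a fully irreducible element. For irreducible homomorphisms, this extends to $\Out(F_n)$ the finiteness theorems of Paulin for hyperbolic groups and of Behrstock, Dru\c tu and Sapir for mapping class groups. The corresponding statement for $\mathrm{GL}_n(\Z)$ is false. More generally, a finitely generated group with infinitely many such homomorphisms, up to conjugacy, has an action without fixed points on an $\R$-tree or on a CAT(0) cube complex. The proof studies the free factors that every short path between two free splittings is forced to visit.
\end{abstract}

\subsection*{Statements of results}

Let $n\ge2$. Call a subgroup of $\Out(F_n)$ \emph{irreducible} if no conjugacy class of a proper, nontrivial free factor has finite orbit under it, and call a homomorphism to $\Out(F_n)$ irreducible if its image is. Handel and Mosher \cite{HM20} proved that a finitely generated subgroup is irreducible exactly when it contains a fully irreducible element. Their theorem describes one irreducible subgroup at a time. We ask in how many ways a given group can map onto such a subgroup.

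\begin{description}
\item[Theorem A.] If a discrete group $\Gamma$ has property (T), then there are only finitely many irreducible homomorphisms $\Gamma\to\Out(F_n)$, up to conjugation in $\Out(F_n)$.
\end{description}

The homomorphisms need not be injective, and their images may contain many reducible elements.

Only two consequences of property (T) are used. A group has \emph{property} F$\R$ if each of its isometric actions on a complete $\R$-tree has a fixed point. It has \emph{property} FW if, whenever it acts on a set and $M$ is a subset with $M\triangle gM$ finite for every $g$, there is an invariant subset $M'$ with $M\triangle M'$ finite. For finitely generated groups, FW is equivalent to the fixed point property for actions on CAT(0) cube complexes of any dimension. Kazhdan groups are finitely generated and have both properties \cite{HV89,Cor}. So Theorem~A is a special case of:

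\begin{description}
\item[Theorem B.] If a finitely generated group $\Gamma$ has properties F$\R$ and FW, then there are only finitely many irreducible homomorphisms $\Gamma\to\Out(F_n)$, up to conjugation in $\Out(F_n)$.
\item[Corollary C.] Let $\Gamma$ have property (T), and fix $n$.
\begin{enumerate}
\item There are only finitely many normal subgroups $N$ of $\Gamma$ for which $\Gamma/N$ is isomorphic to $\Out(F_n)$, or to any irreducible subgroup of it.
\item There are only finitely many isomorphism classes of extensions $1\to F_n\to E\to\Gamma\to1$ with irreducible monodromy.
\item If $\Gamma$ is itself an irreducible subgroup of $\Out(F_n)$, then the automorphisms induced by its normalizer have finite index in $\Aut(\Gamma)$.
\end{enumerate}
\end{description}

Finiteness theorems of this kind go back to Paulin \cite{Pau91}, for hyperbolic targets. Behrstock, Dru\c tu and Sapir \cite{BDS11} proved one for mapping class groups, using the Masur--Minsky hierarchy, and Zeidler \cite{Zei16} extended it to coarse median groups of finite rank. For $n\ge3$ the group $\Out(F_n)$ is not coarse median, because its Dehn function is exponential \cite{Bow13,BV12}. In another direction, Bridson and Wade \cite{BW11} used the Handel--Mosher theorem to show that irreducible lattices of higher rank have only finite images in $\Out(F_n)$. That conclusion fails for Kazhdan groups, since $\Out(F_n)$ has property (T) when $n\ge4$ \cite{KNO19,KKN21,Nit}.

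Theorem~A also separates $\Out(F_n)$ from its linear analogue. For $n\ge3$ the elementary group $\mathrm{EL}_n(\Z[t])$ has property (T) (Shalom and Vaserstein; see \cite{EJ10}). Evaluating $t$ at the integers gives infinitely many surjections onto $\mathrm{SL}_n(\Z)$ with distinct kernels.

We prove nothing here about reducible homomorphisms; see the remark at the end. The proof also gives no effective bound on the number of conjugacy classes.

\subsection*{Outline and contents.}

A sequence of homomorphisms gives an action of $\Gamma$ on an ultrapower of the free splitting graph $\FS$. Property F$\R$ provides a vertex $x$ that each element moves a finite distance. Since $\FS$ is not locally finite, this does not bound the homomorphisms, and the rest of the paper closes that gap.

\smallskip\textbf{Section \ref{SecBlocking}. Blocking free factors.} For two splittings $S,S'$ in the ultrapower, let $D(S,S')$ be the set of free factors that are elliptic somewhere on every finite path from $S$ to $S'$. These sets obey a triangle inequality and are closed in a Noetherian topology. Proposition~\ref{PropLadder} produces elements of $D(S,S')$. It serves in place of the bounded geodesic image theorem and the distance formula of \cite{MM00}; compare also the subfactor projections of \cite{BF14}. Its proof is modelled on Luo's version of Kobayashi's argument that the curve complex has infinite diameter \cite{MM99}.

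\smallskip\textbf{Section \ref{SecLox}. Loxodromic elements.} Let $\theta$ be loxodromic on $\FS$. If its expansion factor is unbounded along the sequence, then some free factor blocks its entire axis. If the expansion factor is bounded, then the only free factors that stay elliptic near a long piece of the axis are the obvious ones, which form a closed set $Y(\theta)$.

\smallskip\textbf{Section \ref{SecFW}. The role of property FW.} One application of FW in each rank gives a single proper closed set $Z$ such that $D(gx,hx)\subset gZ\cup hZ$ for all $g,h\in\Gamma$.

\smallskip\textbf{Sections \ref{SecFirst}--\ref{SecEnd}. Finding a loxodromic element and driving down $Y(\theta)$.} Each image contains a fully irreducible element, but we need one element of $\Gamma$ that is fully irreducible along the whole sequence. We first find one that is loxodromic on $\FS$. Then we shrink $Y(\theta)$ by ping-pong, following the plan by which the nonattracting subgroup system is shrunk in \cite[Part~IV]{HM20}. When $Y(\theta)$ is empty, the generators of $\Gamma$ have bounded size relative to a train track for $\theta$.

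\setcounter{tocdepth}{2}
\tableofcontents

\section{Blocking paths of free splittings}
\label{SecBlocking}

\subsection{Free splittings and half-spaces}

Write $F=F_n$. A \emph{free splitting} is a minimal simplicial $F$-tree, not a point, with trivial edge stabilizers and without vertices of valence~2. It has at most $3n-3$ orbits of edges, and its nontrivial vertex stabilizers form a proper free factor system. It is \emph{proper} if the action is free. The graph $\FS=\FS(F)$ has a vertex for each free splitting, and an edge whenever one splitting collapses to another. The group $\Out(F)$ acts so that a subgroup $A$ is elliptic in $S$ if and only if $\theta A$ is elliptic in $\theta S$. Let $\E(A)$ be the set of splittings in which $A$ is elliptic.

An oriented edge $e$ of $S$ determines a clopen \emph{half-space} $H(e)\subset\partial F$: choose a proper splitting $\hat S$ that collapses to $S$, and take the ends of $\hat S$ in front of $e$. The ends of $S$ form a dense subset of $\partial F$, so $H(e)$ does not depend on $\hat S$. We have $H(e')\subsetneq H(e)$ if and only if $e'$ comes after $e$ on an oriented geodesic of $S$.

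An equivariant map of splittings is \emph{foldable} if it is injective on each edge and, at each vertex, does not send all directions to a single direction.

\begin{fact}[\cite{HM13,HMrel}; see also \cite{BF14}]\label{FactFS}
There are constants $\delta,\kappa\ge1$ depending only on $n$ such that:
\begin{enumerate}
\item $\FS$ is connected and $\delta$-hyperbolic.
\item If two maps $S\to S'\to S''$ and their composite are foldable, then $S'$ is within $\kappa$ of each geodesic from $S$ to $S''$.
\item For each proper free factor $A$, the set $\E(A)$ is $\kappa$-quasiconvex.
\end{enumerate}
\end{fact}

Items (2) and (3) hold because fold paths are uniform reparameterized quasigeodesics. For (3), any two splittings in $\E(A)$ are joined by a fold path within $\E(A)$, after one of them is moved a distance at most~2.

We also use the following form of the Morse lemma.
\begin{itemize}
\item[(M)] Let $\theta$ be a loxodromic isometry of a $\delta$-hyperbolic graph. A $\theta$-invariant $K$-quasigeodesic line stays within a distance depending only on $\delta,K,\kappa$ of each nonempty, $\theta$-invariant, $\kappa$-quasiconvex set.
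\end{itemize}

\subsection{Ultrapowers and closed sets of free factors}

Fix a nonprincipal ultrafilter $\omega$ on $\N$. The ultrapower $\ult X$ of a set $X$ consists of the sequences in $X$, modulo equality $\omega$-almost everywhere. A set or family is \emph{internal} if it is given by a sequence of sets or families. Constructions are carried out one coordinate at a time, and so produce internal objects. A number in $\ult\R$ is \emph{limited} if it is bounded by a real number. An interval or segment is \emph{long} if its length is unlimited. The word \emph{finite} always has its ordinary meaning, and $\N$, $\Z$ denote the ordinary integers.

We use countable saturation: countably many internal sets with the finite intersection property have a common element. In particular:
\begin{itemize}
\item countably many internal conditions that hold for all $N\in\N$ hold together for some unlimited $N$;
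\item an internal family of limited numbers is bounded by one real number.
\end{itemize}
From now on splittings, free factors, elements of $F$, clopen sets and outer automorphisms belong to the ultrapower unless we say otherwise.

Let $\X$ be the set of conjugacy classes of nontrivial free factors, including $F$ itself, ordered by inclusion up to conjugacy. We use the same letter for a factor and its class. Each has a rank in $\{1,\dots,n\}$. Put $\below B=\{A\in\X : A\le B\}$. A subset of $\X$ is \emph{closed} if it is a finite union of sets $\below B$, and \emph{proper} if it does not contain $F$.

\begin{lemma}\label{LemmaClosed}
Closed sets satisfy the descending chain condition, and any intersection of closed sets is closed. If $W$ is closed and $\theta W\subset W$ for some $\theta\in\ult\Out(F)$, then $\theta W=W$ and $\theta$ permutes the finitely many maximal elements of $W$.
\end{lemma}

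\begin{proof}
Count the maximal elements of ranks $n,n-1,\dots,1$. Passing to a strictly smaller closed set lowers this tuple lexicographically. The set $\below B\cap\below B'$ is closed, since the nontrivial intersections of $B$ with conjugates of $B'$ form a free factor system \cite[Section 2.6]{BFH00}. By the chain condition every intersection is a finite one. Finally, the sequence $\theta^jW$ stabilizes, so $\theta W=W$.
\end{proof}

\begin{definition}
For $S,S'\in\ult\FS$, let $D(S,S')$ be the set of $A\in\X$ such that every finite path from $S$ to $S'$ has a vertex in $\E(A)$.
\end{definition}

The factors that are elliptic somewhere on a given finite path form a proper closed set. So $D(S,S')$ is closed, and it is proper when $d(S,S')$ is limited. It is symmetric and equivariant, and concatenation of paths gives the \emph{triangle inequality}
$$D(S,S'')\subset D(S,S')\cup D(S',S'').$$

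\subsection{The ladder argument}

A \emph{ladder} is an internal, strictly decreasing family $(H_i)_{i\in I}$ of half-spaces of one splitting, indexed by a long interval $I\subset\ult\Z$. For example, the consecutive edges of a long geodesic give a ladder.

A \emph{shadow} of the ladder on a long subinterval $I'$ is an internal family $(P_i)_{i\in I'}$ of clopen subsets of $\partial F$ such that, for some $C\in\N$,
$$H_{i+C}\subset P_i\subset H_{i-C}\qquad\text{for all } i\in I'.$$
A splitting $S$ \emph{cuts} the ladder on $I'$ if some shadow on $I'$ consists of half-spaces of $S$. A free factor $A$, here an actual subgroup, \emph{carries} the ladder on $I'$ if the members of some shadow on $I'$ lie in finitely many $A$-orbits. Note that $F$ carries every ladder on a long subinterval, and the trivial group carries none.

\begin{proposition}\label{PropLadder}
Given a ladder, choose a free factor $A$ of least rank among those that carry it on a long subinterval, and let $I_0$ be such an interval for $A$. If $S$ cuts the ladder on some long subinterval of $I_0$ and $S'$ cuts it on none, then $A\in D(S,S')$.
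\end{proposition}

The proof uses the following lemma, which combines cutting and carrying in one shadow.

\begin{lemma}\label{LemmaTransfer}
Suppose that $A$ carries a ladder on $I'$ and that $S$ cuts it on $I'$. Then on some long subinterval of $I'$ there is a shadow by half-spaces of $S$ that lie in finitely many $A$-orbits. If the ladder is given by the consecutive edges of a geodesic in $S$, then these edges themselves may be used.
\end{lemma}

\begin{proof}
If a long interval is divided into finitely many internal classes, then one class has bounded gaps on some long subinterval: if the first class has a long gap, pass to that gap and continue. So we may assume that the given shadows are $P_i=a_iP$ with $a_i\in A$, and $H(\sigma_i)$ with $\sigma_i$ an edge of $S$. Let $C$ be a constant for both, put $K=2C+1$, and ignore indices near the ends of the interval. Then
$$H(\sigma_{i-K})\supsetneq P_i\supsetneq H(\sigma_{i+K})\supsetneq P_{i+2K}\supsetneq H(\sigma_{i+3K}).$$
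The element $a=a_{i+2K}a_i^{-1}\in A$ takes $P_i$ to $P_{i+2K}$. Its attracting point is therefore in $P_{i+2K}$ and its repelling point is outside $P_i$. Let $\hat S$ be a proper splitting that collapses to $S$, and let $\hat S_A$ be the minimal subtree of $A$. The edge $\sigma_{i+K}$ lies on the axis of $a$ in $\hat S$. As $i$ was arbitrary, all the edges $\sigma_i$ lie in $\hat S_A$.

Mark the branch vertices of $\hat S_A$; if $A$ is cyclic, mark one $A$-orbit of vertices instead. The marked vertices divide $\hat S_A$ into at most $3n-3$ orbits of arcs. We claim that there is a marked vertex between $\sigma_{i-K}$ and $\sigma_{i+3K}$.

If $A$ is not cyclic, take a point of $\partial A$ not fixed by $a$. Its $\langle a\rangle$-orbit meets $P_i\setminus aP_i$, and the ray to that point branches off between the two edges. If $A$ is cyclic, then $H(\sigma_{i+3K})\subset aP_i\subset H(a\sigma_{i-K})$. So $\sigma_{i-K}$, $a\sigma_{i-K}$, $\sigma_{i+3K}$ occur in this order on the line $\hat S_A$. This proves the claim.

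On the geodesic from $\sigma_{i-K}$ to $\sigma_{i+3K}$, take the first edge of $S$ that follows a marked vertex. These edges give a shadow. Each is the first edge of $S$ on its oriented arc, so they lie in finitely many $A$-orbits. If the $\sigma_i$ are consecutive in $S$, then each is among the first $4K+1$ edges of $S$ on its arc, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropLadder}]
By induction along a finite path, it suffices to prove the following. If $S$ cuts the ladder on a long subinterval of $I_0$, if $S'$ is adjacent to $S$, and if $A$ is not elliptic in $S'$, then $S'$ also cuts the ladder on a long subinterval of $I_0$.

This is clear if $S'$ collapses to $S$, so suppose that $S$ collapses to $S'$. Lemma~\ref{LemmaTransfer} gives a shadow $H(\sigma_i)$ whose edges $\sigma_i\subset S$ lie in finitely many $A$-orbits. For a suitable $K\in\N$, the edges $\sigma_{Kj}$ lie in order on a geodesic. Consider those $j$ for which the geodesic from $\sigma_{Kj}$ to $\sigma_{K(j+1)}$ contains an uncollapsed edge. If these $j$ leave no long gap, the uncollapsed edges give a shadow and we are done.

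Otherwise, for $j$ in a long interval, the edges $\sigma_{Kj}$ lie in one component of the collapsed forest. Let $V$ be its stabilizer, a vertex group of $S'$. An element of $A$ that takes one of these edges to another preserves the component, and so lies in $A\cap V$. Hence $A\cap V$ carries the ladder on a long subinterval. It is a free factor of both $A$ and $F$, so minimality gives $A\cap V=A$. Then $A$ is elliptic in $S'$, a contradiction.
\end{proof}

\begin{corollary}\label{CorUnique}
Let $S,S'$ be proper splittings, with edges of length one, such that $D(S,S')=\emptyset$. Each element $b$ with limited translation length in $S'$ has limited translation length in $S$.
\end{corollary}

\begin{proof}
Let $b\ne1$, and consider the ladder given by consecutive edges $e_i$ of the axis of $b$ in $S$. By Proposition~\ref{PropLadder} it has a shadow $H(\sigma_i)$, with constant $C$, by edges of $S'$. These edges separate the fixed points of $b$, so they lie on its axis in $S'$, and in finitely many $\langle b\rangle$-orbits. Thus $b^r\sigma_i=\sigma_j$ for some $r\ge1$ and some $i<j$ with $j-i$ limited. Now $H(e_{j+C})\subset b^rH(e_{i-C})$, so $b^r$ translates at most $j-i+2C$ in $S$.
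\end{proof}

\section{Loxodromic outer automorphisms}
\label{SecLox}

\subsection{Train tracks and nonattracted classes}
\label{SecTT}

In this subsection all objects are ordinary. Afterwards the results will be applied in each coordinate. Let $\IAThree<\Out(F)$ be the kernel of the action on $H_1(F;\Z/3)$. Let $\tau(\theta)$ be the stable translation length of $\theta$ on $\FS$, and call $\theta$ \emph{loxodromic} if $\tau(\theta)>0$.

\begin{fact}\label{FactLox}
\begin{enumerate}
\item \cite{HM19} An outer automorphism is loxodromic if and only if it has an attracting lamination that fills, that is, one carried by no proper free factor.
\item \cite[Part II]{HM20} An element of $\IAThree$ fixes each free factor system and each conjugacy class that is periodic under it.
\end{enumerate}
Now let $\theta\in\IAThree$ have a filling attracting lamination $\Lambda$, and let $\F$ be a maximal proper $\theta$-invariant free factor system, possibly empty.
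\begin{enumerate}\setcounter{enumi}{2}
\item \cite{BH92,CT94,Lym22} There is a free splitting $T$ with vertex group system $\F$, and a train track map $f\colon T\to T$ that represents $\theta$ and has irreducible transition matrix.
\item \cite[Part III]{HM20} The nonattracting subgroup system of $\Lambda$ is either $\F$ or $\F\cup\{[\langle c\rangle]\}$, where $c$ is root-free, is not carried by $\F$, and has $\theta$-invariant conjugacy class. Every conjugacy class not carried by this system is weakly attracted to $\Lambda$ under iteration of $\theta$.
\end{enumerate}
\end{fact}

In (3), the proof of \cite[Theorem 1.7]{BH92} and of its relative versions minimizes the expansion factor among representatives without valence~2 vertices, so $T$ meets our conventions. In (4) one uses a CT for a power of $\theta$ in which $\F$ is realized. Then $\Lambda$ belongs to the top stratum, and the lower strata represent $\F$.

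We fix terminology. We have $f(gu)=\Theta(g)f(u)$ for an automorphism $\Theta$ representing $\theta$, so $f^m$ is an equivariant map $\theta^iT\to\theta^{i-m}T$. A turn is \emph{illegal} if some power of $f$ identifies its two directions. A geodesic is \emph{legal} if it has no illegal turn, and an element of $F$ is \emph{legal} if it is hyperbolic in $T$ with legal axis. The legal geodesic $f^m(e)$, for an edge $e$, is a \emph{tile of order $m$}.

Let $\lambda$ be the Perron--Frobenius eigenvalue. Give $T$ the metric of covolume $1$ in which $f$ stretches each edge by $\lambda$. The map $f^m$ has bounded cancellation constant $\lambda^m$: the image of a geodesic stays within $\lambda^m$ of the geodesic with the same endpoints. Indeed, $f^m$ is a homothety followed by folds of total length at most $\lambda^m$.

Let $Y(\theta)$ be the set of nontrivial free factors carried by $\F$, together with $\langle c\rangle$ if $c$ exists and is a basis element. Its maximal elements are proper and $\theta$-invariant. One observation about $c$ will be used twice.
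\begin{itemize}
\item[$(*)$] If $c_1,c_2$ are conjugates of $c$ with distinct axes in $T$, then $c_1^{10}c_2^{10}$ is hyperbolic in $T$ and is not conjugate to a power of $c$.
\end{itemize}
Since edge stabilizers are trivial, distinct translates of $\Ax(c)$ overlap in at most two periods. So $c_1^{10}c_2^{10}$ has an axis that overlaps both given axes in more than two periods, and this axis cannot be a translate of $\Ax(c)$.

\begin{lemma}\label{LemmaTT}
With this notation:
\begin{enumerate}
\item The transition matrix is primitive, and $\lambda\ge\lambda_0$ for some $\lambda_0>1$ depending only on $n$.
\item Each edge lies on two legal lines that share fewer than $12n$ edges.
\item $d(T,\theta^mT)\le m\tau(\theta)+2\kappa$ for all $m\ge0$.
\item If no element of a nontrivial free factor $A$ is attracted to $\Lambda$, then $A\in Y(\theta)$. In particular $Y(\theta)$ contains every $\theta$-periodic proper, nontrivial free factor. No factor in $Y(\theta)$ contains a legal element.
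\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\lambda=1$ then $f$ is an isomorphism and $\theta$ fixes $T$. So $\lambda>1$, and $\lambda_0$ exists because the matrix has bounded size. If the matrix were not primitive, a power of $f$ would preserve a proper, nonempty, $F$-invariant union of edges. This union contains tiles of arbitrarily high order, hence an axis. Collapsing it gives a proper periodic free factor system larger than $\F$, contrary to Fact~\ref{FactLox}(2).

(2) Every edge occurs in the interior of a tile, so legal geodesics extend to legal lines. Suppose that all legal rays starting with $e$ share their first $6n-4$ edges. An orbit of oriented edges then repeats, and gives a legal element $a$ each of whose axis edges has a unique legal continuation. For large $m$ the legal line $f^m(\Ax(a))$ crosses a translate of such an edge. It shares a ray with a translate of $\Ax(a)$, so it equals that translate. Then $\Theta^m(a)$ is conjugate to $a^{\pm1}$, which is impossible as $\lambda>1$. Apply this to both orientations of $e$.

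(3) The powers of $f$ are foldable. By Fact~\ref{FactFS}(2), the sequence $d(T,\theta^mT)-2\kappa$ is superadditive.

(4) If all elements of $A$ are elliptic in $T$, then so is $A$. Otherwise $A$ contains a conjugate of $c$, and by $(*)$ it is generated by that conjugate. A periodic factor containing an attracted element carries $\Lambda$, so it is $F$. Finally, a legal element is neither elliptic nor periodic.
\end{proof}

By (4), $Y(\theta)$ consists exactly of the nontrivial factors that lie in a $\theta$-invariant proper factor. So it does not depend on our choices.

\subsection{Unlimited expansion factors}

We return to the ultrapower. An element $\theta\in\ult\Out(F)$ is \emph{loxodromic} if almost all its coordinates are. If it also lies in $\ult\IAThree$, then Section~\ref{SecTT} gives internal objects $\F,T,f,\lambda$, and an internal, proper, closed set $Y(\theta)\subset\X$.

\begin{proposition}\label{PropEssential}
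Let $\theta\in\ult\IAThree$ be loxodromic with $\lambda$ unlimited. There is $A\in\X$ such that:
\begin{enumerate}
\item $A\in D(\theta^{-l}T,\theta^mT)$ for all $l,m\ge1$ in $\ult\N$;
\item neither $\{\theta^iA: i=1,2,\dots\}$ nor $\{\theta^{-i}A: i=1,2,\dots\}$ lies in a proper closed set.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $e$ be a longest edge of $T$. The legal segment $J=f(e)$ is long. Choose points $p_i$ along $J$ at intervals of length $2$, and an edge $e_i$ of $J$ containing each $p_i$. Let $A$ be the factor given by Proposition~\ref{PropLadder} for the ladder $(H(e_i))$.

The splitting $\theta^{-l}T$ cuts this ladder everywhere away from its ends. To see this, let $\sigma_i$ be an edge of $f^l(J)$ containing $f^l(p_i)$. Consider a ray of $T$ that starts at $p_{i-2}$ and passes through $e_{i+2}$. By bounded cancellation, its straightened image crosses $\sigma_i$. So $H(e_{i+2})\subset H(\sigma_i)$, and symmetrically $H(\sigma_i)\subset H(e_{i-2})$.

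The splitting $\theta^mT$ cuts the ladder on no long subinterval. Indeed, $J$ lies in the image of a single edge under $f^m\colon\theta^mT\to T$. Take two legal lines through that edge as in Lemma~\ref{LemmaTT}(2). Both images contain $J$. A half-space in a shadow therefore separates the endpoints of each line, and so its edge lies on both lines. But a shadow has infinitely many members. This proves (1).

By Lemma~\ref{LemmaTransfer}, an element of $A$ takes one edge of $J$ to another, preserving the orientation along $J$. This element is legal. Suppose that one of the sets in (2) lies in a proper closed set. The smallest such closed set is $\theta$-invariant, by Lemma~\ref{LemmaClosed}. So $A$ lies in a periodic proper factor, contrary to Lemma~\ref{LemmaTT}(4).
\end{proof}

The next statement is the uniform lower bound on translation lengths due to Handel and Mosher (see \cite{HM26}). It follows quickly from the proposition, so we include a proof. In rank~2 it is a classical fact about the Farey graph.

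\begin{corollary}\label{CorTau}
If $\theta\in\ult\Out(F)$ is loxodromic, then $\tau(\theta)$ exceeds a positive real number.
\end{corollary}

\begin{proof}
After taking an ordinary power we may assume that $\theta\in\ult\IAThree$. If the claim fails, choose an unlimited $N$ with $N^2\tau(\theta)\le1$. Apply Proposition~\ref{PropEssential} to $\theta^N$, with train track map $f^N$ and unlimited expansion factor $\lambda^N$. By its first item, $\theta^{Ni}A\in D(\theta^{-N^2}T,\theta^{N^2}T)$ for all $i\in\N$. This closed set is proper by Lemma~\ref{LemmaTT}(3), contradicting the second item.
\end{proof}

\subsection{Free factors that follow an axis}

\begin{proposition}\label{PropFollow}
Let $\theta\in\ult\IAThree$ be loxodromic with $\lambda$ limited. For each $R\in\N$ there is $L\in\N$ with the following property. If $A\in\X$ and $L$ consecutive splittings $\theta^jT$ are within distance $R$ of $\E(A)$, then $A\in Y(\theta)$.
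\end{proposition}

We do not know that $\theta$ is conjugate to an ordinary outer automorphism, since we have no control over the vertex groups of $T$. So the uniform attraction theorem of \cite[Part III]{HM20} does not apply, and we argue directly.

\begin{proof}
Since $\lambda$ is limited, the transition matrix has ordinary entries, and $\lambda$ and the edge lengths of $T$ are positive real numbers.

The map $f$ is a quasi-isometry with limited constants. Indeed, after a finite subdivision it factors into finitely many folds, none of which creates an edge stabilizer or a new elliptic element. The two vertices identified by such a fold are in different orbits, and at least one has trivial stabilizer. So the preimage of each point under a fold has diameter at most four edges.

Call an element $b$ \emph{tame} if, for each $j\in\N$, it is elliptic in a splitting within distance $R$ of $\theta^{-j}T$. We show in three steps that no tame element is attracted to $\Lambda$. This proves the proposition. For if $L$ did not exist, then $\theta$-invariance of $Y(\theta)$ and saturation would give a factor $A\notin Y(\theta)$ all of whose elements are tame, contrary to Lemma~\ref{LemmaTT}(4).

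\smallskip\textbf{Step 1: If $b$ is tame and hyperbolic in $T$, then for $j\in\N$ each legal segment of $\Ax(\Theta^jb)$ has length at most $4$.}

We first claim that no proper factor carries a long subsegment of a tile. Choose such a subsegment $J$ and a carrying factor $A$, with the rank of $A$ least over all choices. By Lemma~\ref{LemmaTransfer} we may assume that the edges of $J$ lie in finitely many $A$-orbits. Then $A$ contains a legal element, and the edges of $f(J)$ lie in finitely many $\Theta(A)$-orbits.

Both $J$ and $f(J)$ contain tiles of unlimited order. By primitivity they contain translates of one long tile $J'$. The edges of $J'$ lie in finitely many orbits under a conjugate of $A$, and also under a conjugate of $\Theta(A)$. Since edge stabilizers are trivial, the same holds for the intersection of these two conjugates. By minimality of rank the two conjugates are equal. So the class of $A$ is $\theta$-invariant, and $A=F$ by Lemma~\ref{LemmaTT}(4). This proves the claim.

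Now suppose that $\Ax(\Theta^jb)$ has a legal segment of length greater than $4$. Let $e$ be an edge containing its midpoint. By bounded cancellation, $f^m(e)\subset\Ax(\Theta^{j+m}b)$ for all $m\in\ult\N$. By saturation there is an unlimited $m$ such that $\Theta^{j+m}b$ is elliptic in a splitting $S$ within $R$ of $T$. No half-space of $S$ separates the fixed points of this element, so $S$ does not cut the ladder of $f^m(e)$ on any long subinterval. Proposition~\ref{PropLadder} gives a carrying factor in the proper set $D(T,S)$, contrary to the claim.

\smallskip\textbf{Step 2: If the translation lengths of $\Theta^jb$ in $T$, for $j\in\N$, are bounded by a real number, then $b$ is not attracted to $\Lambda$.}

We must extend the bound to all $j\in\ult\N$. The argument is a version of the usual finiteness argument for Nielsen paths \cite[Section 4.2]{BFH00}. Note that there are finitely many orbits of illegal turns, because two directions in the same orbit never form one. There are also finitely many orbits of turns at vertices with trivial stabilizer, and of turns inside the paths $f(e)$.

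Assume that $b$ is hyperbolic, and put $\ell_j=\Ax(\Theta^jb)$. The number of illegal turns in a period of $\ell_j$ is finite, positive and nonincreasing. After discarding some initial $j$, it is constant for $j\in\N$. Each maximal legal segment $\alpha$ of $\ell_j$ then gives a maximal legal segment $\alpha'$ of $\ell_{j+1}$. It is obtained from $f(\alpha)$ by removing the overlaps with the images of the two neighbors of $\alpha$, and it is not a point. Say that an interior vertex $u$ of $\alpha$ \emph{survives} if $f(u)$ is interior to $\alpha'$, and \emph{dies} otherwise.

If $u$ dies, then the turn of $f(\alpha)$ at $f(u)$ belongs to a fixed finite set $\mathcal U$ of orbits of turns. This is clear if $u$ has trivial stabilizer. Otherwise, $f(u)=f(u')$ for an interior point $u'$ of a neighbor $\beta$ of $\alpha$. Since $f$ is injective on vertices with nontrivial stabilizer, $u'$ has trivial stabilizer. So there are finitely many possible orbits for the turn of $f(\beta)$ at $f(u)$. The turn of $f(\alpha)$ shares one direction with that turn, and the two remaining directions are equal or form an illegal turn. This gives $\mathcal U$.

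Follow an interior vertex from its first appearance, which is on $\ell_0$ or inside some $f(e)$. There are finitely many possible orbits for its first turn, and its later turns are obtained by applying $f$. Each resulting sequence of orbits of turns, indexed by $\N$, either takes finitely many values or is injective. In the second case it meets $\mathcal U$ only finitely often. Hence the turns at all vertices that die at some time in $\N$ lie in finitely many orbits.

Each legal segment has at most one vertex that survives at all times in $\N$, since distances along legal segments grow. After discarding more initial $j$, all such vertices are present in $\ell_0$. If there are none, then the elements $\Theta^jb$, $j\in\N$, lie in finitely many conjugacy classes, so the class of $b$ is periodic. Otherwise these vertices cut a period of $\ell_0$ into finitely many segments. The straightened images of each segment, for $j\in\N$, have bounded length and take their turns from finitely many orbits. So two of these images are translates of each other. In either case the lengths of $\Theta^jb$ are bounded for all $j\in\ult\N$. A generic leaf of $\Lambda$ crosses infinitely many edges of $T$, so $b$ is not attracted.

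\smallskip\textbf{Step 3: No tame element is attracted to $\Lambda$.}

Suppose that $a$ is tame and attracted. A \emph{syllable} is an edge of $T$ or, if $c$ exists and has limited translation length, an edge path in a translate of $\Ax(c)$. The line $\Ax(a)$ is not a translate of $\Ax(c)$. Starting at a vertex, divide a ray of $\Ax(a)$ into successive syllables, each as long as possible. The first edges of these syllables give a ladder. Let $A$ be the factor provided by Proposition~\ref{PropLadder}.

For $j\in\N$ the splitting $\theta^{-j}T$ cuts this ladder, because $f^j$ is a quasi-isometry with limited constants. A splitting in which $a$ is elliptic does not cut it. So $A$ is elliptic somewhere on a path of length at most $R$ starting at $\theta^{-j}T$. Thus every element of $A$ is tame.

By Lemma~\ref{LemmaTransfer}, some $b\in A$ takes one oriented edge of $\Ax(a)$ to another, with a finite number of whole syllables between them, and at least two. The segment between these edges is a period of $\Ax(b)$. So $\Ax(b)$ has a period made of finitely many syllables, and it has a subsegment that is not a syllable.

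Suppose first that $b$ has limited length. Its period has finitely many illegal turns, so Step~1 bounds the lengths of $\Theta^jb$ for $j\in\N$. By Step~2, $b$ is conjugate to a power of $c$. Then $c$ has limited length and every edge path in $\Ax(b)$ is a syllable, a contradiction.

So some syllable of $\Ax(b)$ is long. In particular $c$ exists and has limited length. Successive long syllables are at limited distance from each other. They do not all lie on one translate of $\Ax(c)$, since $b$ would preserve it. Hence there are conjugates $c_1,c_2$ of $c$ whose axes are distinct, are at limited distance, and both have long overlap with $\Ax(b)$.

Choose $u_i\in\Ax(c_i)$ such that $f^j(u_i)\in\Ax(\Theta^jc_i)$ for all $j$. Such points exist by compactness in each coordinate, since the image of each axis contains the next axis. They form a $\langle c_i\rangle$-invariant set, so we may take $d(u_1,u_2)$ limited.

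For $j\in\N$, consider the shortest segment from $\Ax(\Theta^jc_1)$ to $\Ax(\Theta^jc_2)$, if these axes are disjoint. It lies in $[f^ju_1,f^ju_2]$, so it has no more illegal turns than $[u_1,u_2]$. It also lies in $\Ax(\Theta^jb)$, because long overlaps persist under the quasi-isometry $f^j$. By Step~1 its length is bounded independently of $j$. Therefore the elements $\Theta^j(c_1^{10}c_2^{10})$, $j\in\N$, have bounded length. Step~2 now contradicts $(*)$ and Fact~\ref{FactLox}(4).
\end{proof}

\section{Proof of Theorem B}

\subsection{Reduction to an action on the ultrapower}

Let $\Gamma$ be finitely generated with properties F$\R$ and FW. Suppose that $\rho_k\colon\Gamma\to\Out(F)$, $k\in\N$, are irreducible and pairwise nonconjugate. They define a homomorphism $\Gamma\to\ult\Out(F)$, which we omit from the notation. Let $\Gamma_0$ be the preimage of $\ult\IAThree$, a normal subgroup of finite index.

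Some vertex of $\ult\FS$ is moved a limited distance by each element of $\Gamma$. This is the Bestvina--Paulin argument \cite{Pau91}. For each $k$, minimize over the vertices of $\FS$ the largest displacement by a generator. If these minima had infinite $\omega$-limit, rescaling by them would give an action on a complete $\R$-tree without a fixed point.

By passing to an adjacent vertex we obtain a proper splitting $x$ with the same property. Any such $x$ is called a \emph{base point}. The vertices at limited distance from $x$ span a connected, $\delta$-hyperbolic, $\Gamma$-invariant graph $\G$.

A finite orbit of proper factors in $\X$ would give a finite orbit for almost every $\rho_k$, because $\Gamma$ is finitely generated. So there is no such orbit, and by Lemma~\ref{LemmaClosed}:
\begin{itemize}
\item[(I)] The only $\Gamma$-invariant proper closed subset of $\X$ is empty.
\end{itemize}
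The next lemma strengthens this. Its proof is Furstenberg's argument that stationary measures give no mass to proper subspaces \cite{Fur63}.

\begin{lemma}\label{LemmaGeneric}
Given a finite set $\mathcal B\subset\X$ and a proper closed set $W$, there is $g\in\Gamma$ such that neither $g\mathcal B$ nor $g^{-1}\mathcal B$ meets $W$.
\end{lemma}

\begin{proof}
Let $\mu$ be the uniform measure on a finite symmetric generating set. Let $\nu$ be an ultralimit of the averages of $\mu,\mu^{*2},\dots,\mu^{*t}$. It is a finitely additive probability measure on $\Gamma$, it is invariant under inversion, and $\mu*\nu=\nu$. Fix $B\in\X$ and put $p(B')=\nu\{g: gB\le B'\}$. It suffices to show that $p$ vanishes on proper factors.

If not, let $r<n$ be the least rank in which $p$ takes a positive value. For distinct $B'$ of rank $r$, the sets that define $p(B')$ have null intersections. So the values of $p$ in rank $r$ sum to at most $1$, and their maximum is attained on a finite set. Since $p(B')=\sum_s\mu(s)p(s^{-1}B')$, this finite set is $\Gamma$-invariant, a contradiction.
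\end{proof}

\subsection{Applying property FW}
\label{SecFW}

\begin{proposition}\label{PropZ}
For each base point $x$ and each $S\in\G$, there is a proper closed set $Z$ such that
$$D(gS,hS)\subset gZ\cup hZ\qquad\text{for all } g,h\in\Gamma.$$
\end{proposition}

\begin{proof}
It suffices to treat $S=x$; for general $S$, add $D(x,S)$ to $Z$. We prove by downward induction on $r$ that there is a proper closed $Z$ for which the inclusion holds on factors of rank at least $r$. For $r=n$ take $Z=\emptyset$.

Suppose that $Z$ works for $r+1$. A factor of rank $r$ in $D(gx,hx)\setminus(gZ\cup hZ)$ must be a maximal element of the closed set $D(gx,hx)$. Hence:
\begin{itemize}
\item[$(**)$] For each $g,h$, the set $D(gx,hx)\setminus(gZ\cup hZ)$ has only finitely many factors of rank $r$.
\end{itemize}

For $A$ of rank $r$, write $g\sim_Ah$ if $A\notin D(gx,hx)$. This is an equivalence relation on $\Gamma$, by the triangle inequality and because $x$ is proper. Denote its classes by $[g]_A$. The group $\Gamma$ acts on the set $\Omega$ of all pairs $(A,[g]_A)$, by $\gamma(A,[g]_A)=(\gamma A,[\gamma g]_{\gamma A})$.

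A \emph{section} $s$ chooses one class $s(A)$ for each $A$ of rank $r$, and we identify it with a subset of $\Omega$. Call $s$ \emph{adapted} if, for each $g\in\Gamma$, we have $s(A)=[g]_A$ for all but finitely many $A\notin gZ$. The action of $\Gamma$ preserves the set of adapted sections.

By (I) and the chain condition, there is a finite set $\Phi\subset\Gamma$ with $\bigcap_{h\in\Phi}hZ=\emptyset$. It follows that any two adapted sections differ at only finitely many $A$. An adapted section exists: for each $A$ choose $h\in\Phi$ with $A\notin hZ$, and put $s(A)=[h]_A$. This section is adapted by $(**)$.

Thus $s\triangle\gamma s$ is finite for every $\gamma$. Property FW gives an invariant set $s'\subset\Omega$ with $s\triangle s'$ finite. The factors over which $s'$ does not have exactly one element form a finite invariant set, which must be empty. So $s'$ is an invariant adapted section.

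Enlarge $Z$ by the sets $\below A$, for the finitely many $A\notin Z$ with $s'(A)\ne[1]_A$. For the new $Z$, invariance gives $s'(A)=[g]_A$ whenever $A\notin gZ$. So a factor $A$ of rank $r$ outside $gZ\cup hZ$ has $[g]_A=[h]_A$, and is not in $D(gx,hx)$. This completes the induction.
\end{proof}

\subsection{Finding the first loxodromic element}
\label{SecFirst}

\begin{proposition}\label{PropFirst}
Some element of $\Gamma_0$ is loxodromic.
\end{proposition}

\begin{proof}
We first find $\phi\in\Gamma_0$ whose action on $H_1(F;\Z)$ has spectral radius greater than $1$. An invertible integer matrix that is congruent to the identity modulo $3$ and has spectral radius $1$ is unipotent. So if there is no such $\phi$, then by Kolchin's theorem the image of $\Gamma_0$ in $\mathrm{GL}_n(\ult\Z)$ is torsion-free and nilpotent.

Property FW passes to finite index subgroups and to quotients \cite{Cor}, so $\Gamma_0$ does not map onto $\Z$. Its image in $\mathrm{GL}_n(\ult\Z)$ is therefore trivial. Then almost every $\rho_k(\Gamma_0)$ lies in the kernel of $\Out(F)\to\mathrm{GL}_n(\Z)$, which is residually torsion-free nilpotent \cite{BL94,BW11}. Hence $\rho_k(\Gamma_0)$ is trivial, contrary to irreducibility.

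So $\phi$ exists. It grows exponentially, and thus has an attracting lamination. Let $B$ be the free factor support of this lamination; it is $\phi$-invariant.

Suppose now that no element of $\Gamma_0$, and hence none of $\Gamma$, is loxodromic. Breuillard and Fujiwara \cite[Theorem 1.4]{BrF21} show that, for a finite set of isometries of a $\delta$-hyperbolic geodesic space, if no product of at most two of them is loxodromic, then they all move some point by at most a universal multiple of $\delta$. By saturation we may choose the base point $x$ and a number $R\in\N$ so that $d(x,gx)\le R$ for all $g\in\Gamma$.

Let $Z$ be given by Proposition~\ref{PropZ} for $S=x$. The factor $B$ is proper, by Fact~\ref{FactLox}(1). By Lemma~\ref{LemmaGeneric} we may conjugate $\phi$ so that $B\notin Z$. By saturation again, there is an unlimited $N$ such that
\begin{equation}\label{EqBounded}
d(x,\xi x)\le R\quad\text{for every finite product $\xi$ of elements of $\Gamma$ and copies of $\phi^N$.}
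\end{equation}

We claim that $B\in D(x,\phi^Nx)$. Given a finite path from $x$ to $\phi^Nx$ that avoids $\E(B)$, the minimal $B$-subtrees of its vertices form a finite path in $\ult\FS(B)$. But the restriction of $\phi$ to $B$ has a filling lamination. By Corollary~\ref{CorTau}, its $N$-th power moves every vertex of $\ult\FS(B)$ an unlimited distance. This proves the claim.

Let $W=D(x,\phi^Nx)\cup Z\cup\phi^NZ$, a proper closed set, and let $m=2n(R+1)$. Put $u_1=1$ and $u_{i+1}=u_i\phi^Ng_i$ for $1\le i<m$. By Lemma~\ref{LemmaGeneric} we may choose the elements $g_i\in\Gamma$ successively so that:
\begin{itemize}
\item[(a)] $u_iB\notin u_jW$ whenever $i\ne j$;
\item[(b)] if a subset of $\{u_1B,\dots,u_iB\}$ has proper free factor support, then that support does not carry $u_{i+1}B$.
\end{itemize}
Let $\xi=u_m\phi^N$, and consider the sequence
$$x=u_1x,\quad u_1\phi^Nx,\quad u_2x,\quad u_2\phi^Nx,\quad\dots,\quad u_m\phi^Nx=\xi x.$$
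For consecutive terms we have
$$u_iB\in D(u_ix,u_i\phi^Nx)\subset u_iW,\qquad D(u_i\phi^Nx,u_{i+1}x)\subset u_i\phi^NZ\cup u_{i+1}Z.$$
By (a), and because $B\notin Z\cup\phi^NZ$, the factor $u_iB$ lies in exactly one of these $2m-1$ sets $D$. The triangle inequality gives $u_iB\in D(x,\xi x)$ for every $i$.

By \eqref{EqBounded} there is a path from $x$ to $\xi x$ with at most $R+1$ vertices. So $2n$ of the factors $u_iB$ are elliptic in a single splitting. List them by increasing index. By (b), the supports of the initial parts of this list form a strictly increasing chain of $2n$ proper free factor systems. But such a chain has at most $2n-2$ nonempty terms. This is a contradiction.
\end{proof}

\subsection{Driving down $Y(\theta)$}

Fix a base point $x$ and its graph $\G$.

\begin{lemma}\label{LemmaLimited}
Let $\theta\in\Gamma_0$ be loxodromic. Then $\theta$ acts loxodromically on $\G$, and $\E(A)$ meets $\G$ for each $A\in Y(\theta)$. The splitting $T$ of Fact~\ref{FactLox} may be chosen in $\G$, and $\lambda$ is limited.
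\end{lemma}

\begin{proof}
We have $\tau(\theta)\le d(x,\theta x)$, and $\tau(\theta)$ is bounded below by Corollary~\ref{CorTau}. So $(\theta^ix)_{i\in\ult\Z}$ is a quasigeodesic with limited constants. The same holds for $(\theta^iT)_{i\in\ult\Z}$, by Lemma~\ref{LemmaTT}(3). Apply (M) in each coordinate. It shows that $x$ is at limited distance from $\E(A)$ for each maximal, and hence each, $A\in Y(\theta)$. It also shows that $x$ is at limited distance from some $\theta^iT$, which we may use in place of $T$.

Let $Z$ be given by Proposition~\ref{PropZ} for $S=T$. Suppose that $\lambda$ is unlimited, and take $A$ from Proposition~\ref{PropEssential}. Then $A\in\theta^{-l}Z\cup\theta^mZ$ for all $l,m\ge1$ in $\N$. So either $\theta^lA\in Z$ for all $l$, or $\theta^{-m}A\in Z$ for all $m$. Both contradict that proposition.
\end{proof}

Proposition~\ref{PropFollow} therefore applies to every loxodromic $\theta\in\Gamma_0$, and we may write $x$ in place of $T$ in its statement.

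\begin{proposition}[Driving down $Y(\theta)$]\label{PropDown}
There is a loxodromic $\theta\in\Gamma_0$ with $Y(\theta)=\emptyset$.
\end{proposition}

\begin{proof}
By Proposition~\ref{PropFirst} and the chain condition, choose a loxodromic $\theta\in\Gamma_0$ with $Y(\theta)$ minimal under inclusion. Suppose that $Y(\theta)\ne\emptyset$. By (I) there is $g\in\Gamma$ with $Y(\theta)\not\subset gY(\theta)$. Put $\psi=g\theta g^{-1}$, so that $Y(\psi)=gY(\theta)$.

The elements $\theta$ and $\psi$ have no common fixed point in $\partial\G$. If they had one, a half-orbit of $x$ under $\psi$ would stay within bounded distance of the $\theta$-orbit of $x$. It would then stay within bounded distance of $\E(A)$, for each $A\in Y(\theta)$. Proposition~\ref{PropFollow}, applied to $\psi$, would give $Y(\theta)\subset Y(\psi)$.

Now use ping-pong in the hyperbolic graph $\G$. For all large $M\in\N$, the element $\xi=\theta^M\psi^M$ acts loxodromically on $\G$. It preserves a quasigeodesic line, with constants independent of $M$, that passes through
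$$\psi^{-M}x,\ \dots,\ \psi^{-1}x,\ x,\ \theta x,\ \dots,\ \theta^Mx.$$
For some $p\in\N$ we have $d(x,\xi^{2p}x)>d(x,\xi^px)+100\delta$. This inequality holds in almost every coordinate, so $\xi$ is loxodromic in the sense of Section~\ref{SecLox}.

Let $A$ be a maximal element of $Y(\xi)$. The set $\E(A)\cap\G$ is nonempty, $\xi$-invariant and $\kappa$-quasiconvex. By (M), the displayed points lie within a distance $R$ of it, where $R$ does not depend on $M$ or $A$. For large $M$, Proposition~\ref{PropFollow} then gives $A\in Y(\theta)\cap Y(\psi)$. Hence $Y(\xi)\subsetneq Y(\theta)$, contrary to the choice of $\theta$.
\end{proof}

\subsection{The proofs of Theorem B and Corollary C}
\label{SecEnd}

\begin{proof}[Proof of Theorem B]
Take $\theta$ from Proposition~\ref{PropDown}, and take $T\in\G$ from Lemma~\ref{LemmaLimited}. Since $Y(\theta)=\emptyset$, the splitting $T$ is proper. Since $\lambda$ is limited, $f$ factors into finitely many folds. So $T$ and $\theta T$ are joined by a finite path of proper splittings, and
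$$D(T,\theta^iT)=\emptyset\qquad\text{for all } i\in\Z.$$

Let $Z$ be given by Proposition~\ref{PropZ} for $S=T$. The intersection $\bigcap_{i\in\Z}\theta^iZ$ is proper, closed and $\theta$-invariant. Its maximal elements are periodic, so they lie in $Y(\theta)$. Hence the intersection is empty.

Given $g\in\Gamma$ and $A\in\X$, we can therefore choose $i,j\in\Z$ with $A\notin\theta^iZ$ and $A\notin g\theta^jZ$. By the triangle inequality,
$$D(T,gT)\subset D(\theta^iT,g\theta^jT)\subset\theta^iZ\cup g\theta^jZ.$$
So $A\notin D(T,gT)$. We conclude that $D(T,gT)=\emptyset$ for every $g\in\Gamma$.

There are finitely many $\Out(F)$-orbits of ordinary proper splittings. After conjugating each $\rho_k$, we may assume that $T$ is a constant sequence. Fix a basis of $F$. By Corollary~\ref{CorUnique}, each $g\in\Gamma$ takes each conjugacy class of word length at most two to a class of limited word length. Only finitely many ordinary outer automorphisms satisfy any given bound on these lengths \cite{CV86}. So for each generator $g$, the sequence $\rho_k(g)$ is constant $\omega$-almost everywhere. Infinitely many of the $\rho_k$ are then equal, contrary to their choice.
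\end{proof}

\begin{proof}[Proof of Corollary C]
Item (1) holds because conjugate homomorphisms have the same kernel. Item (2) holds because $F_n$ has trivial center, so an extension is determined by its monodromy. For (3), the group $\Aut(\Gamma)$ acts by precomposition on the finite set of conjugacy classes of irreducible homomorphisms. The stabilizer of the class of the inclusion consists of the automorphisms induced by the normalizer.
\end{proof}

\textbf{Remark.} Irreducibility is used essentially in Proposition~\ref{PropZ}, and reducible homomorphisms have an extra source of deformations. Let $P<\Aut(F_n)$ be the stabilizer of a basis element $a$. Adjoining an $m$-th root of $a$ to $F_n$ gives another free group of rank $n$, on which $P$ acts. This defines homomorphisms $P\to\Out(F_n)$, one for each $m\ge1$, and their actions on homology show that they are pairwise nonconjugate. So Theorem~A cannot extend to all homomorphisms in any rank in which $P$ has property (T).

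\end{document}
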